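\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\ol{\overline}
\def\l{\lambda}
\def\z{\zeta}
\def\fp{\mathfrak p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Hypergeometric Galois representations at bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuselier, Long, Ramakrishna, Swisher and Tu showed that the finite field period function ${}_2\PP_1$ gives the Frobenius traces of a $2$-dimensional $\ell$-adic Galois representation at its good primes. We determine this representation locally at every prime not above $\ell$. Wild primes, including those above $2$, are covered, with no further condition on the parameters or the argument. The traces are again explicit character sums over the residue field, and at wild primes they are finite field analogues of confluent hypergeometric functions. As an application we obtain an exact criterion for potentially good reduction. We also apply the method to cyclic covers of the line with any number of branch points.
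\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $a,b,c\in\Q$ have least common denominator $N$, with $a,b,a-c,b-c\notin\Z$, and put
\[
F(x)=x^{Nb}(1-x)^{N(c-b)}(1-\l x)^{-Na}.
\]
For $\l\in\Q\setminus\{0,1\}$, Fuselier, Long, Ramakrishna, Swisher and Tu \cite[Theorem 1.1]{FLRST} cut out of the generalized Legendre curve $y^N=F(x)$ a $2$-dimensional $\ell$-adic representation $\sigma_{\l,\ell}$ of the absolute Galois group of $\Q(\z_N)$. It satisfies
\begin{equation}\label{good}
\Tr\sigma_{\l,\ell}(\mathrm{Frob}_\fp)=-\sum_{x\ne0,1,1/\l}\left(\frac{F(x)}{\fp}\right)_N
\end{equation}
at each prime $\fp\nmid\ell N$ at which $\l$ and $1-\l$ are units. Here $x$ runs over the residue field, and the sum is the period function ${}_2\PP_1$. Katz \cite{Katz} gives the corresponding theory in every rank. The conductor, the root number and the missing Euler factors all depend on the excluded primes. Our goal is to extend \eqref{good} to all of them.

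The primes not dividing $N$ are understood, by work of Bouw and Wewers \cite{BW} and of Golfieri Madriaga, Pacetti and Rodriguez Villegas \cite{GPR}. Much less is known at a prime $p\mid N$. The case of three branch points, which is that of Jacobi sums, is due to Coleman and McCallum \cite{CM}, with Obus \cite{Obus} treating $p=2$. For $N=p$ and an equidistant branch locus, Matignon \cite{Matignon} and Lehr and Matignon \cite{LM} locate the stable reduction by the roots of a ``monodromy polynomial''. For other covers of prime degree see \cite{AW,FY}.

On the hypergeometric side, Roberts and Rodriguez Villegas \cite{RRV} make conjectures about wild primes for data defined over $\Q$. Cazorla Garc\'ia, Pacetti and Villagra Torcomian \cite{CPV} treat certain Frey motives when the argument is $p$-adically close to $1$. The closest result to ours is that of Mocanu, Pacetti and Villagra Torcomian \cite[Theorem 4.3]{MPV}. They obtain dihedral local types for a class of self-dual parameters when $p\ge5$ and $\l(1-\l)$ is a $p$-adic unit.

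As in \cite{CM,Matignon}, we look for the $p$-adic discs on which the cohomology is concentrated. We find them from the radius of convergence of $F^{1/N}$. For exponentials of polynomials this radius is known, through work of Matsuda, Pulita and Christol \cite{Matsuda,Pulita,Christol}; see \cite{Kedlaya} for its general relation to ramification. The new points are that $\log F$ may be truncated in a degree depending only on $p$, and that one Witt coordinate of the truncation serves as a monodromy polynomial for every $N$.

\subsection{Organization and the main results}\label{results}
Let $K$ be a finite extension of $\Q_p(\z_N)$, let $\l\in K\setminus\{0,1\}$ and $\ell\ne p$, and write $\sigma$ for the resulting representation of $G_K$. We normalize $v(p)=1$ and $|\cdot|=p^{-v}$. We fix compatible roots of unity $\z_n$ in $\ol K$ and in $\ol\Q_\ell$, and set $\pi_r=1-\z_{p^{r+1}}$ and $\pi=\pi_0$.

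A \emph{Frobenius element} is a $w\in G_K$ that acts on $\ol\F_p$ by $x\mapsto x^q$ for some $q=q(w)>1$. Let $K_w\subset\ol K$ be its fixed field. The role of the power residue symbol is played by
\[
\chi_w(u)=w(u^{1/N})/u^{1/N},\qquad u\in K_w^\times .
\]
The traces of the elements $\sigma(w^{-1})$ determine $\sigma$ up to semisimplification.

Let $S$ be the set of four branch points, and let $m_s=\ord_s(F)/N$ for $s\in S$. We call $s$ \emph{tame} if $m_s\in\Z_{(p)}$, and \emph{wild} otherwise. A \emph{labelling} is a coordinate $x$ on $\PP^1_K$ in which $S=\{0,t,1,\infty\}$. In such a coordinate
\begin{equation}\label{label}
F=\gamma\,x^{N(m_0+m_t)}(1-t/x)^{Nm_t}(1-x)^{Nm_1},\qquad\gamma\in K^\times.
\end{equation}
A \emph{disc} is a set $D=\{|x-z|\le|\varrho|\}$ with $z\in\ol K$ and $\varrho\in\ol K^\times$. Its \emph{classes} are the fibres of the reduction of $h=(x-z)/\varrho$, viewed as a map $\PP^1(\ol K)\to\PP^1(\ol\F_p)$. If $wD=D$, we put
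\[
\PP(D,w)=\sum_x\chi_w(F(x)),
\]
where $x\in K_w$ runs through representatives of the $w$-stable classes that miss $S$. This sum has at most $q$ terms. For the discs below it does not depend on the representatives.

Put $\kappa(m)=0$ if $m\in\Z_{(p)}$, and $\kappa(m)=-v(m)+\frac1{p-1}$ otherwise. We distinguish the labellings for which
\begin{equation}\label{cusp}
m_0+m_t\in\Z_{(p)},\qquad v(t)\ge\kappa(m_t)+\kappa(m_1),\qquad v(1-t)=0.
\end{equation}
Such a labelling always exists when $p\nmid N$.

When there is none, take any labelling in which $\infty$ is wild. For finite $s\in S$ choose $\mu_s\in\Z[1/p]$ with $m_s-\mu_s\in\Z_{(p)}$, taking $\mu_s=0$ if $s$ is tame. If some disc contains exactly two points $s,s'$ of $S$, and $m_s+m_{s'}\in\Z_{(p)}$, we also arrange that $\mu_s+\mu_{s'}=0$. Set
\[
\tau_n(x)=-\frac1n\sum_{s\ne\infty}\frac{\mu_s}{(s-x)^n},
\]
and let
\begin{equation}\label{d}
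d=16,\ 9,\ 5,\ 3\qquad\text{for}\qquad p=2,\ p=3,\ p=5,\ p\ge7.
\end{equation}
For $j\le d$ prime to $p$, let $M$ be maximal with $jp^M\le d$. We define rational functions $\Lambda_1(x),\dots,\Lambda_d(x)$ by the condition that
\begin{equation}\label{Witt}
(\Lambda_{jp^M},\dots,\Lambda_{jp},\Lambda_j)\ \text{ has ghost components }\ p^i\tau_{jp^i}/\pi_{M-i},\quad 0\le i\le M,
\end{equation}
as a $p$-typical Witt vector. For $n=jp^r$ we write $n^*=jp^{M-r}$. Then $\Lambda_n$ is a homogeneous polynomial of weight $n^*$ in the $\tau_i$, where $\tau_i$ has weight $i$. For $p\ge7$ we simply have $\Lambda_n=\tau_n/\pi$ and $n^*=n$.

Section \ref{prelim} contains preliminaries on cyclic covers, and Section \ref{radii} computes radii of convergence. In Section \ref{proof} we prove our main result.

\begin{Theorem}\label{main}
Let $p$ be any prime and $w$ any Frobenius element.
\begin{enumerate}
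\item Suppose some labelling satisfies \eqref{cusp} with $m_0+m_t\in\Z$ and with strict inequality. Then $\sigma$ has nonzero monodromy operator, and
\[\Tr\sigma(w^{-1})=(1+q)\chi_w(\gamma).\]
\item In all other cases inertia has finite image, and
\begin{equation}\label{trace}
\Tr\sigma(w^{-1})=-\sum_{D\in\Xi,\ wD=D}\PP(D,w),
\end{equation}
where $\Xi$ is the following set of one or two discs.
\begin{enumerate}
\item If a labelling satisfies \eqref{cusp}, then $\Xi$ consists of the discs
\[v(x)\ge\kappa(m_1)\qquad\text{and}\qquad v(x)\ge v(t)-\kappa(m_t).\]
\item If none does, then $\Xi$ consists of the discs
\[|x-z|\le\min_{n\le3}|\Lambda_n(z)|^{-1/n^*},\]
where $z$ is a tame point, or a zero of $\Lambda_1$ that is not a wild point.
\end{enumerate}
\end{enumerate}
\end{Theorem}

At a good prime $\Xi$ is the unit disc, and \eqref{trace} is \eqref{good}. In terms of the original parameters, the dichotomy in the theorem reads as follows.

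\begin{Corollary}\label{mult}
Inertia has infinite image under $\sigma$ if and only if one of the following holds:
\begin{itemize}
\item $c\in\Z$ and $v(\l)>\kappa(a)+\kappa(b)$;
\item $c-a-b\in\Z$ and $v(1-\l)>\kappa(a)+\kappa(b)$;
\item $a-b\in\Z$ and $-v(\l)>\kappa(a)+\kappa(c-b)$.
\end{itemize}
\end{Corollary}

In Section \ref{sums} we evaluate every $\PP(D,w)$ in terms of additive and multiplicative characters. The $2$-dimensional sums that occur are the analogues of the functions of Gauss, Kummer, Bessel, Weber and Airy. The typical wild prime gives a sum of two characters or an induced character, as in the next corollary. There $\phi_w(u)=w(\sqrt u)/\sqrt u$, and $g(\phi)=\sum_{h\in\F_q}\z_p^{\Tr h^2}$ is the quadratic Gauss sum.

\begin{Corollary}\label{induced}
Assume that $p\ge7$, that all four points are wild, and that no labelling satisfies \eqref{cusp}. Let $z_\pm$ be the two finite zeros of $\tau_1$, and suppose that $|\tau_2(z_+)|^3>|\pi|\,|\tau_3(z_+)|^2$. Then for $z=z_\pm$ there is a character $\theta_z$ of $G_{K(z)}$ with
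\[
\theta_z(w^{-1})=-\chi_w(F(z))\,\phi_w\big(\tau_2(z)/\pi\big)\,g(\phi).
\]
We have $\sigma\cong\theta_{z_+}\oplus\theta_{z_-}$ if $z_+\in K$, and $\sigma\cong\mathrm{Ind}_{K(z_+)}^K\theta_{z_+}$ otherwise.
\end{Corollary}

Section \ref{more} treats any number of branch points. We close with some open questions in Section \ref{open}.

\section{Preliminaries on Cyclic Covers}\label{prelim}

In this section and the next, $S\ni\infty$ is any set of $k\ge3$ points of $\PP^1(K)$. The function $F\in K(x)$ has divisor $\sum_{s\in S}Nm_s[s]$, where the $m_s\notin\Z$ have least common denominator $N$. Let $C$ be the smooth projective curve $y^N=F(x)$, and let $G$ be its group of deck transformations.

Let $\mathcal L$ be the rank one summand of the direct image of $\ol\Q_\ell$ from $C$ for which $w^{-1}$ acts by $\chi_w(F(x))$ on the stalk at $x\in K_w\setminus S$. Put $\sigma=H^1(\PP^1_{\ol K},\mathcal L)$. This is the eigenspace of $H^1(C_{\ol K},\ol\Q_\ell)$ for a faithful character of $G$, and it has dimension $k-2$.

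\subsection{Frobenius elements}\label{frob}
The closure of $\langle w\rangle$ maps isomorphically onto $\mathrm{Gal}(\ol\F_p/\F_q)$. Hence $\ol K/K_w$ is unramified, and $K_w$ has residue field $\F_q$ and value group $\Q$. In particular $C$ is semistable over a finite subextension of $K_w$.

Every $w$-stable disc or class contains a point of $K_w$. Indeed, let $z$ be a finite point of it, and choose an integral $\theta\in K_w(z)$ of trace $1$. Then $\Tr(\theta z)$ is such a point.

\subsection{Discs and annuli}
We say that a Kummer cover is \emph{unramified at a disc $D$} if, over a large finite extension $L$ of $K$, the Gauss valuation of $D$ is unramified in it, with separable residue extension. Its \emph{reduction} is then a torsor over $\ol\F_p(h)$. A cover of degree prime to $p$ is unramified at every disc.

\begin{Lemma}\label{etale}
If a Kummer cover splits over one class of $D$, then it is unramified at $D$. If it is unramified at $D$, then:
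\begin{enumerate}
\item it splits over each class without branch points, and its reduction is unramified there;
\item at each class where the reduction is unramified, it splits over a thin annulus along the boundary of that class.
\end{enumerate}
The first assertion and {\rm(1)} also hold for Kummer covers of $D$ itself.
\end{Lemma}

\begin{proof}
Normalize $\PP^1_{\O_L}$, or $\O_L\langle h\rangle$, in the cover. If the cover splits over the class $|h|<1$, the normalization splits over $\O_L[[h]]$. It is then \'etale over one closed point, hence over the generic point, of the special fibre.

Conversely, suppose it is \'etale over that generic point. By purity it is \'etale away from the closure of the branch locus, which gives (1). For (2), the functions bounded by $1$ on thin boundary annuli form a henselian ring, whose residue field is the completion of the residual function field at the class.
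\end{proof}

\begin{Lemma}\label{annulus}
Let $X=\{r_1<|x|<r_2\}$ miss $S$. Write $F=\gamma x^eF_-(1/x)F_+(x)$, where $F_\pm(0)=1$, and $F_-$ and $F_+$ collect the inner and outer points of $S$. Then $C$ splits over $X$ if and only if $N\mid e$ and both series $F_\pm^{1/N}$ converge on $X$.

In that case neither side of $X$ contains exactly one point of $S$, and $C$ also splits over the union of $X$ with any side that misses $S$.
\end{Lemma}

\begin{proof}
A unit on $X$ is uniquely the product of a monomial, a unit power series in $1/x$ and a unit power series in $x$, the two series having constant term $1$. Apply this to an $N$th root of $F$.
\end{proof}

\subsection{Decomposing the representation}
If $C$ is unramified at $D$, let $\ol{\mathcal L}$ be the middle extension sheaf defined by the reduction, and put $H_D=H^1(\PP^1_{\ol\F_p},\ol{\mathcal L})$. Otherwise put $H_D=0$. When the reduction is nontrivial, the Grothendieck--Ogg--Shafarevich formula gives
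\begin{equation}\label{GOS}
\dim H_D=-2+\sum_B(1+\mathrm{Swan}_B),
\end{equation}
where $B$ runs over the classes at which $\ol{\mathcal L}$ ramifies. We say that an annulus \emph{separates} $S$ if both of its sides meet $S$.

\begin{Proposition}\label{structure}
The space $\bigoplus_DH_D$ is a subquotient of $\sigma$, and $G_K$ permutes its summands as it permutes the discs.
\begin{enumerate}
\item Suppose $C$ splits over no annulus separating $S$. Then $\sigma=\bigoplus_DH_D$, and inertia has finite image. If $C$ is unramified at $D$ with nontrivial reduction, then $\ol{\mathcal L}$ ramifies exactly at the classes meeting $S$. If moreover $wD=D$, then $w^{-1}$ has trace $-\PP(D,w)$ on $H_D$.
\item Suppose $k=4$ and $C$ splits over an annulus as in Lemma \ref{annulus} that separates $S$. Then $\sigma$ has nonzero monodromy operator, and $\Tr\sigma(w^{-1})=(1+q)\chi_w(\gamma)$.
\end{enumerate}
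\end{Proposition}

\begin{proof}
Choose a $G$-equivariant semistable model of $C$, marked by the ramification points, whose dual graph $\Gamma$ has no edge reversed by $G$. Then $H^1(C_{\ol K})$ has a Galois and $G$-stable filtration with graded pieces
\[
H^1(\Gamma),\qquad\bigoplus_YH^1(Y),\qquad H_1(\Gamma)(-1),
\]
where $Y$ runs over the normalized components. The monodromy operator identifies the two outer pieces. See \cite[Exp. IX]{SGA7} and \cite{DDM}.

Each $Y$ lies over the Gauss valuation of a disc, and every residue curve of positive genus occurs among the $Y$. Our character of $G$ is faithful, so $Y$ contributes to $\sigma$ only if no nontrivial element of $G$ fixes it pointwise. Thus the middle piece of $\sigma$ is $\bigoplus_DH_D$.

An edge of $\Gamma$ has trivial stabilizer exactly when $C$ splits over the annulus below it. A cycle transforming by a faithful character is supported on such edges. In case (1), Lemma \ref{annulus} shows that each of them disconnects $\Gamma$, so it lies on no cycle. Hence the outer pieces of $\sigma$ vanish.

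Still in case (1), suppose $\ol{\mathcal L}$ is unramified at a class $B$ meeting $S$. By Lemma \ref{etale}(2) and the hypothesis, $S\subset B$. The reduction is then trivial by Lemma \ref{annulus}. With Lemma \ref{etale}(1), this identifies the ramified classes. The trace formula over $\F_q$ and \S\ref{frob} now give the value $-\PP(D,w)$.

In case (2), shrink the annulus and refine the model so that $N$ edges of $\Gamma$ lie over it. The cochains on these edges that transform by our character form a line, on which $w^{-1}$ acts by $\chi_w(\gamma)$. Suppose a nonzero such cochain is a coboundary. It is then the coboundary of an eigenfunction that is constant on each component of the complement of these edges. Each component contains a ramification point, so it has nontrivial stabilizer, and the eigenfunction vanishes. This is a contradiction. So the line injects into $H^1(\Gamma)$, and since $\dim\sigma=2$, the two outer pieces make up $\sigma$.
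\end{proof}

\section{Radii of Convergence}\label{radii}

In this section we describe the discs over which the wild part of the cover ceases to split. The results of \S\ref{exps} are known in substance \cite{Matsuda,Pulita,Christol}. We prove them in the form that we need.

\subsection{Exponentials of polynomials}\label{exps}
Let $T(h)$ be a power series with $T(0)=1$. We call $T$ \emph{admissible} if it converges on $|h|<1$ and some power $T^{p^e}$ is a unit on $|h|\le1$. By Lemma \ref{etale}, the cover $y^{p^e}=T^{p^e}$ then reduces to a class
\[
[T]\in H^1\big(\mathbb A^1_{\ol\F_p},\ \mu_{p^\infty}(\ol K)\big).
\]
We have $[TT']=[T]+[T']$. Moreover $[T]=0$ if and only if $T$ converges on $|h|\le1$.

The Artin--Hasse series $\AH(h)=\exp\sum_ih^{p^i}/p^i$ has integral coefficients. Hence so does Robba's exponential
\[
E_r(h)=\frac{\AH(h)}{\AH(\z_{p^{r+1}}h)}=\exp\sum_{i=0}^r\pi_{r-i}\frac{h^{p^i}}{p^i}.
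\]
We write $\hat u$ for the Teichm\"uller lift of $u\in\F_q$.

\begin{Lemma}\label{ASW}
The series $E_r$ is admissible. The class $[E_r]$ comes from the Artin--Schreier--Witt cover over $\F_p$ whose Frobenius at $u\in\F_q$ is $\psi_r(\Tr\hat u)$. Here $\psi_r$ is a character of $\Z_p$ with $\psi_r(p^r)=\z_p$.
\end{Lemma}

\begin{proof}
Let $L=\Q_p(\z_{p^{r+1}})$ and $U=E_r^{p^{r+1}}$. Up to terms of smaller absolute value, $U=1+p\pi h^{p^r}$. So $E_r$ is admissible, and the cover is \'etale over $\O_L\langle h\rangle$.

Its Frobenius at $u$ is the norm residue symbol of the uniformizer $\pi_r$ and $U(\hat u)$ in the unramified extension $L(\hat u)$. This equals the symbol in $L$ of $\pi_r$ and the norm of $U(\hat u)$. Since $\Tr\hat u^{p^i}=\Tr\hat u$, that norm is $U(1)^{\Tr\hat u}$. We let $\psi_r(x)$ be the symbol of $\pi_r$ and $U(1)^x$, and the Chebotarev theorem identifies the cover.

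Finally, substitute $y=1-\pi Y$ in $y^p=U(1)$. The equation reduces to $Y^p-Y=1$, so Frobenius multiplies $y$ by $\z_p$. Thus $\psi_r(p^r)=\z_p$.
\end{proof}

Throughout we write $n=jp^r$ with $p\nmid j$. For $\alpha\in\ol\F_p$, let $\A_n(\alpha)$ be the pullback of $[E_r]$ along $h\mapsto\alpha h^j$. If $\alpha\ne\alpha'$, the conductor formula for Witt vectors \cite{Brylinski} shows that $\A_n(\alpha)-\A_n(\alpha')$ has Swan conductor $n$ at $\infty$. Consequently a finite sum $\sum_n\A_n(\alpha_n)$ determines all the $\alpha_n$. Its Swan conductor is the largest $n$ with $\alpha_n\ne0$.

\begin{Lemma}\label{poly}
Let $T=\exp\sum_{n\le d}\tau_nh^n$ with any $d$ and any $\tau_n\in\ol K$, and define $\Lambda_n$ by \eqref{Witt}. Then $T$ has radius of convergence $\min_n|\Lambda_n|^{-1/n^*}$. If this radius is at least $1$, then
\[
[T]=\sum_{n\le d}\A_n(\alpha_n),\qquad\alpha_n=\ol{\Lambda_n}^{\,j/n^*}.
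\]
\end{Lemma}

\begin{proof}
Taking logarithms, \eqref{Witt} is equivalent to $T=\prod_{n\le d}E_r(\Lambda_nh^{n^*})$. If all $|\Lambda_n|\le1$, each factor is admissible. Its class is $\A_n(\alpha_n)$, because $[E_r]$ is defined over $\F_p$ and is therefore unchanged by $h\mapsto h^p$. If in addition some $|\Lambda_n|=1$, then $[T]\ne0$, so the radius is exactly $1$. The formula for the radius follows by homogeneity.
\end{proof}

\subsection{The discs of convergence}\label{discs}
Assume now that $\infty$ is wild, choose the $\mu_s$ as in \S\ref{results}, and let $d\ge k-1$. (The condition on pairs is needed only when $k=4$.) Geometrically, the cover $C$ is the product of a cover of degree prime to $p$ and of the \emph{wild part}, which is defined by $f=\prod_{s\ne\infty}(x-s)^{\mu_s}$.

For $z$ not a wild point, let $R(z)$ be the radius of convergence of
\[
f_z(h)=f(z+h)/f(z)=\exp\sum_{n\ge1}\tau_n(z)h^n.
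\]
Put $D(z)=\{|x-z|\le R(z)\}$, and let $\rho(z)$ be $R(z)$ divided by the distance from $z$ to the nearest wild point. The series cannot converge at a branch point, so $\rho(z)\le1$. We call $z$ \emph{regular} if
\[
\rho(z)<1\qquad\text{and}\qquad|\tau_n(z)|R(z)^n<|\pi|\ \text{ for all }n>d.
\]

\begin{Proposition}\label{count}
Suppose every point of $D=D(z)$ is regular. Then
\[R(z)=\min_{n\le k-1}|\Lambda_n(z)|^{-1/n^*},\]
and $D(x)=D$ for all $x\in D$. The cover $C$ is unramified at $D$. In the coordinate $h=(x-z)/\varrho$ with $|\varrho|=R(z)$, the reduction of its wild part is the nonzero class
\begin{equation}\label{normal}
\sum_{n\le k-1}\A_n(\alpha_n),\qquad\alpha_n=\ol{\Lambda_n(z)\varrho^{n^*}}^{\,j/n^*}.
\end{equation}
If $n_0$ is its Swan conductor, then $\Lambda_1$ has exactly $1^*(n_0-1)$ zeros in $D$, counted with multiplicity.
\end{Proposition}

\begin{proof}
Since $\rho(z)<1$, the numbers $|\tau_n(z)|R(z)^n$ decay geometrically. By regularity, $\exp\sum_{n>d}\tau_n(z)h^n$ is then a unit on a disc of radius greater than $R(z)$. So $f_z$ and $\exp\sum_{n\le d}\tau_n(z)h^n$ have the same radius and the same class.

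Lemma \ref{poly} now gives both formulas, with $n\le d$ in place of $n\le k-1$. By \eqref{GOS} we have $n_0-1\le\dim H_D\le k-2$, so the terms with $n\ge k$ may be dropped. The wild part splits over each class inside $D$ but not over $D$. Hence $D(x)=D$ for $x\in D$.

For the last claim we may assume $z=0$ and $\varrho=1$. Lift each $\alpha_n$ to $\tilde\alpha_n$, and put
\[T=\prod_{n\le n_0}E_r(\tilde\alpha_nh^j)=\exp P(h).\]
Then $[T]=[f_0]$. The polynomial $P$ has degree $n_0$, and the leading coefficient of $P'$ has absolute value $|\pi|$.

Let $\Lambda^T_1(x)$ be the quantity $\Lambda_1$ attached to $T_x=\exp(P(x+h)-P(x))$. For $x\in D$, translation gives $[T_x]=[f_x]$. By Lemma \ref{poly} and the uniqueness of the $\alpha_n$, the values $\Lambda_1(x)$ and $\Lambda_1^T(x)$ are integral and have the same residue. So the analytic functions $\Lambda_1$ and $\Lambda_1^T$ on $D$ have the same reduction.

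Write $Q=1^*$. Then $\Lambda_1^T$ is homogeneous of weight $Q$ in the polynomials $P^{(n)}(x)/n!$, which have degree at most $n_0-n$. The monomial $c_QP'(x)^Q$ has degree $Q(n_0-1)$, and every other monomial has smaller degree. Lemma \ref{poly} applied to $\exp(\pi h)$, whose class is $\A_1(1)$, shows that $|c_Q\pi^Q|=1$. Thus the reduction of $\Lambda_1^T$ has degree exactly $Q(n_0-1)$. The Weierstrass preparation theorem completes the proof.
\end{proof}

We next record a general estimate. Fix $z$, and write $R=R(z)$, $\rho=\rho(z)$ and $\tau_n=\tau_n(z)$. Let $D'$ be the smallest disc containing $z$ and a wild point. Choose a coordinate $H$ with $H(z)=0$ and $D'=\{|H|\le1\}$. Let $A$ be the Gauss norm of $\varphi=d\log f/dH$ on $D'$.

The function $\varphi$ has at most $k-2$ finite zeros, and no pole in $|H|<1$. So the reduction of $\varphi$, scaled to have norm $1$, vanishes at $0$ to some order $J-1\le k-2$. Also $|f_z|=1$ on its open disc of convergence, so $|n\tau_n|R^n\le1$ for all $n$. Therefore
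\begin{equation}\label{coef}
|n\tau_n|R^n\le A\rho^n\ \text{ for all }n,\qquad|J\tau_J|R^J=A\rho^J\le1.
\end{equation}
It follows that
\begin{equation}\label{tail}
|\tau_n|R^n\le\rho^{\,n-k+1}/|n|\qquad(n\ge k).
\end{equation}

\begin{Lemma}\label{regular}
Let $e>0$, and suppose that
\begin{equation}\label{de}
\frac{n-k+1}{e}-v(n)>\frac1{p-1}\qquad\text{for all }n>d.
\end{equation}
If $\rho(z)\le p^{-1/e}$, then $z$ is regular. Moreover, $\rho(z)\le p^{-1/(k-1)}$ whenever the exponents $m_s$ in some class of $D'$ have a sum outside $\Z_{(p)}$.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{tail}. For the second, the sum of the residues of $\varphi\,dH$ in any class has absolute value at most $A$. Hence $A\ge p$, and we apply \eqref{coef}.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We return to $k=4$, with $d$ as in \eqref{d}. A direct check shows that \eqref{de} holds with $e=3$. The remaining difficulty is that $\rho$ can be arbitrarily close to $1$ when the branch points gather in two pairs.

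\subsection{A uniform truncation}

\begin{Proposition}\label{uniform}
If no labelling satisfies \eqref{cusp}, then every point that is not wild is regular.
\end{Proposition}

\begin{proof}
By Lemma \ref{regular}, we may assume that the exponents in each class of $D'$ have a $p$-integral sum. At least two classes contain wild points. Hence all four points are wild, two of them, $s$ and $s'$, lie in one finite class, and the other two lie outside $D'$.

Take $H(s)=1$. Since $\mu_s+\mu_{s'}=0$, we have
\begin{equation}\label{pairs}
\log f_z=\mu\log(1-\beta H)+\mu'\log\left(1-\frac{\beta'H}{1-H}\right),
\end{equation}
with $|\mu|,|\mu'|\ge p$ and $|\beta|,|\beta'|<1$. Thus $A=\max(|\mu\beta|,|\mu'\beta'|)$, and the scaled reduction of $\varphi$ has the form $u+u'(1-H)^{-2}$. It follows that $J\in\{1,2\}$ for odd $p$, and $J\in\{1,3\}$ for $p=2$. In both cases $p\nmid J$.

In the labelling that sends $s,s',\infty$ to $0,t,\infty$ we have $|t|=|\beta\beta'|$. If $A\le|\pi|$, then $|\mu\mu't|\le|\pi|^2$, and \eqref{cusp} holds. So $A>|\pi|$.

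Put $c_n=1$ if $A\le p|\pi|$, and $c_n=1/|n|$ if $A>p|\pi|$. Then
\begin{equation}\label{cn}
|\tau_n|R^n\le c_nA\rho^n .
\end{equation}
In the second case this is \eqref{coef}. In the first case $|\beta|,|\beta'|\le|\pi|$, so $\beta^{i-1}/i$ and $\beta'^{\,i-1}/i$ are integral for all $i\ge1$, and \eqref{cn} follows from \eqref{pairs}.

We claim that
\begin{equation}\label{sharp}
A\rho^J\le|\pi|.
\end{equation}
Expanding $f_z$ as a product of Artin--Hasse series shows that
\[\exp\sum_{i\ge0}\tau_{Jp^i}h^{Jp^i}\]
also converges on $|h|<R$. If \eqref{sharp} fails, choose $R'<R$ with $|\tau_J|R'^J=|\pi|$. For $i\ge1$, \eqref{cn} gives
\[
|\tau_{Jp^i}|R'^{Jp^i}\le c_{Jp^i}\,|\pi|\,(|\pi|/A)^{p^i-1}<|\pi|.
\]
In the first case the last step uses $A>|\pi|$. In the second it uses $A>1$ and $p^i|\pi|^{p^i-1}\le1$. So the terms with $i\ge1$ exponentiate to a unit on $|h|\le R'$, while $\exp(\tau_Jh^J)$ does not converge there. This contradiction proves \eqref{sharp}.

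In particular $\rho<1$. If $A\le p|\pi|$, then \eqref{cn} and \eqref{sharp} give $|\tau_n|R^n<|\pi|$ for all $n>3$. If $A>p|\pi|$, then \eqref{sharp} gives $\rho<p^{-1/3}$, and Lemma \ref{regular} applies.
\end{proof}

\subsection{Locating the cohomology}
For $m\in\frac1N\Z\setminus\Z$, the binomial series $(1-u)^m$ converges exactly when $v(u)>\kappa(m)$. On the boundary, $v(u)=\kappa(m)$, the corresponding cover is unramified. If $m\in\Z_{(p)}$, its reduction is a Kummer cover ramified at $u=1$ and $u=\infty$. Otherwise $(1-u)^m/\exp(-mu)$ converges on the closed disc, so the reduction is an Artin--Schreier cover of conductor $1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{annulus} and \eqref{label}, the cover splits over an annulus separating $S$ exactly in case (1). That case therefore follows from Proposition \ref{structure}(2).

In all other cases Proposition \ref{structure}(1) applies. It remains to show that $\Xi$ is the set of discs with $H_D\ne0$.

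(a) The cover is unramified at both discs, since this is so for each factor in \eqref{label}. At the disc $v(x)\ge\kappa(m_1)$, the points $1$ and $\infty$ contribute $2$ to the sum in \eqref{GOS}. They give either two tame classes or one class with Swan conductor $1$. In the same way, $0$ and $t$ contribute $2$ at the other disc.

If the discs coincide, then $\dim H_D=2$. If they do not, then $m_0+m_t\notin\Z$. At each disc the remaining pair of points gives one tamely ramified class, so each disc has $\dim H_D=1$. In either case we have accounted for all of $\sigma$.

(b) By Proposition \ref{uniform}, we may apply Proposition \ref{count} to every $D(z)$. So $\Xi$ consists of the $D(z)$ that contain a tame point or have $n_0\ge2$. By \eqref{GOS}, these are exactly the $D(z)$ with $H_{D(z)}\ne0$.

No $D(z)$ contains two tame points. For if it did, label them $0$ and $t$. Then $f=(x-1)^{\mu_1}$ and $t\in D(0)$, so $v(t)\ge\kappa(m_1)>0$, and \eqref{cusp} would hold.

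Now let $D$ be any disc with $H_D\ne0$, and take $z$ in a class of $D$ that misses $S$. The cover splits over that class, so $D\subseteq D(z)$. If the inclusion were strict, the wild part would split over $D$. The reduction would then be tame with at most two ramified classes, giving $H_D=0$. Hence $D=D(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mult}]
The exponents at $0,1,1/\l,\infty$ are $b,\ c-b,\ -a,\ a-c$. Apply Theorem \ref{main} to the three ways of dividing these points into pairs. The corresponding values of $t$ are $\l$, $(\l-1)/\l$ and $1/\l$.
\end{proof}

\section{Confluent Sums and Examples}\label{sums}

We now write the sums $\PP(D,w)$ in the language of characters of $\F_q$. Let $\psi(u)=\z_p^{\Tr u}$. For $m\in\frac1N\Z\cap\Z_{(p)}$, let $\eta_m$ be the character of $\F_q^\times$ lifting $u\mapsto u^{(q-1)m}$, with $\eta_m(0)=0$. For $u\in K_w$ with $v(u)\ge\kappa(m)$, put
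\[
\langle m,u\rangle=
\begin{cases}
\eta_m(1-\ol u),&m\in\Z_{(p)},\\
\psi\big(\ol{-mu/\pi}\big),&m\notin\Z_{(p)}.
\end{cases}
\]

\begin{Proposition}\label{explicit}
Let $D\in\Xi$ be $w$-stable, and let $\varrho\in K_w$ have absolute value equal to its radius. In case {\rm(a)} of Theorem \ref{main},
\[
\PP(D,w)=\chi_w\big(\gamma\varrho^{N(m_0+m_t)}\big)\sum_{h\in\F_q^\times}\eta_{m_0+m_t}(h)\,\big\langle m_t,t/(\varrho\hat h)\big\rangle\,\big\langle m_1,\varrho\hat h\big\rangle.
\]
In case {\rm(b)}, take $z\in D\cap K_w$, equal to the tame point in $D$ if there is one. Let $\alpha_1,\alpha_2,\alpha_3$ be as in \eqref{normal}. They lie in $\F_q$. Put
\[
\Psi(h)=
\begin{cases}
\psi(\alpha_1h+\alpha_2h^2+\alpha_3h^3),&p\ge5,\\
\psi(\alpha_1h+\alpha_2h^2)\,\psi_1(\Tr\hat\alpha_3\hat h),&p=3,\\
\psi(\alpha_1h+\alpha_3h^3)\,\psi_1(\Tr\hat\alpha_2\hat h),&p=2.
\end{cases}
\]
Then, with $F_z=F/(x-z)^{Nm_z}$ when $z\in S$,
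\[
\PP(D,w)=
\begin{cases}
\chi_w(F(z))\sum_{h\in\F_q}\Psi(h),&z\notin S,\\[2pt]
\chi_w\big(\varrho^{Nm_z}F_z(z)\big)\sum_{h\in\F_q}\eta_{m_z}(h)\Psi(h),&z\in S.
\end{cases}
\]
\end{Proposition}

\begin{proof}
In case (a), Lemma \ref{ASW} with $r=0$ gives $\chi_w((1-u)^{Nm})=\langle m,u\rangle$ whenever $\ol u\ne1$. We apply this to the factors of \eqref{label}.

In case (b), the class \eqref{normal} is fixed by $w$. So the $\alpha_n$ lie in $\F_q$ by their uniqueness. By Lemma \ref{ASW}, the trace function of the wild part is a constant multiple of $\Psi$. The prime-to-$p$ part gives a constant multiple of $1$ or of $\eta_{m_z}$. We find the constant by evaluating $F$, respectively $F_z$, at $h=0$.
\end{proof}

When $\Xi$ is a single disc, the sum has one of five shapes, up to a constant and the substitution $h\mapsto1/h$. They match the classical confluences of the hypergeometric equation.
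\[
\begin{array}{lll}
\text{Gauss}&\sum\eta(h)\eta'(1-h)\eta''(1-\alpha h)&\text{(a), no wild point}\\
\text{Kummer}&\sum\eta(h)\eta'(1-h)\psi(\alpha h)&\text{(a), two wild points}\\
\text{Bessel}&\sum\eta(h)\psi(\alpha h+\beta/h)&\text{(a), four wild points}\\
\text{Weber}&\sum\eta(h)\Psi(h),\ \ n_0=2&\text{(b), a tame point in }D\\
\text{Airy}&\sum\Psi(h),\ \ n_0=3&\text{(b), no tame point in }D
\end{array}
\]
When $\Xi$ has two discs, $\sigma$ is a sum of two characters, or it is induced from the quadratic extension over which the discs are defined. In every case of Theorem \ref{main}(2), averaging \eqref{trace} over a coset of the inertia group gives the trace on the inertia invariants, and hence the Euler factor.

\begin{proof}[Proof of Corollary \ref{induced}]
Here $\Lambda_1=\tau_1/\pi$ has the two zeros $z_\pm$. The hypothesis says that $n_0=2$ on $D(z_+)$. By Proposition \ref{count}, $D(z_-)$ is a different disc, also with $n_0=2$. So the stabilizer of $D(z)$ is $G_{K(z)}$ for $z=z_\pm$.

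At such a $z$ we have $\alpha_1=\alpha_3=0$ and $\alpha_2=\ol{\tau_2(z)\varrho^2/\pi}$. Hence $\sum_h\Psi(h)=\phi_w(\tau_2(z)/\pi)g(\phi)$.
\end{proof}

\begin{Example}
Let $\l\in\Q$, $K=\Q_p(\z_N)$ and $p\ge7$. Suppose that all four exponents have valuation $-1$, that $\l$ and $1-\l$ are units, and that $z_+\not\equiv z_-\pmod p$.

Then $z_\pm$ are unramified over $\Q_p$, the values $F(z_\pm)$ are units, $|\tau_2(z_\pm)|=p$ and $|\tau_3(z_\pm)|\le p$. So Corollary \ref{induced} applies. The element $\tau_2(z)/\pi$ has odd valuation $-p$ in $K(z)$, so $\theta_z$ is ramified. Its conductor exponent is $1$ if $F(z)^{p^2-1}\equiv1\pmod{p^2}$, and $2$ otherwise. Thus $\sigma$ has conductor exponent
\[
2+\#\big\{z\in\{z_+,z_-\}:F(z)^{p^2-1}\not\equiv1\pmod{p^2}\big\}.
\]
\end{Example}

\begin{Example}
Take the Legendre curve $y^2=x(x-t)(1-x)$ at $p=2$, with $v(t)\ge0$ and $v(1-t)=0$. Here $\kappa(\frac12)=2$, and Theorem \ref{main} recovers the three familiar cases. The reduction is potentially multiplicative for $v(t)>4$. We get a Kloosterman sum for $v(t)=4$, and a supersingular sum $\sum\psi(\alpha_1h+\alpha_3h^3)$ for $v(t)<4$.

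For $t=16$ and $q=2$, the sum \eqref{trace} has the single term $x=4$, where $F(4)=144$ is a square. The trace is therefore $-1$. This is the coefficient $a_2$ of the curve, which has conductor $15$.
\end{Example}

\section{Covers with More Branch Points}\label{more}

Now let $k\ge3$ be arbitrary, as in Section \ref{prelim}. This is the setting of the Appell--Lauricella functions. We assume that $p\mid N$, and we place a wild point at $\infty$. Part (1) of the next theorem extends the monodromy polynomial of \cite{Matignon,LM} beyond degree $p$ and beyond equidistant branch loci.

\begin{Theorem}\label{many}
Let $d\ge k-1$ satisfy \eqref{de}, with $e$ as specified below.
\begin{enumerate}
\item Suppose $\sum_{s\in S\cap D}m_s\notin\Z_{(p)}$ for every disc $D$ meeting $S$, and take $e=k-1$. Then inertia has finite image. Formula \eqref{trace} holds with $\Xi$ the set of discs
\begin{equation}\label{manydiscs}
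|x-z|\le\min_{n\le k-1}|\Lambda_n(z)|^{-1/n^*},\qquad\Lambda_1(z)=0,\ z\notin S.
\end{equation}
\item In general, let $e$ be the absolute ramification index of a field $L\supseteq K$ over which $C$, marked by its ramification points, has semistable reduction. Let $D$ be a disc with $H_D\ne0$. If $D$ misses $S$, it has the form \eqref{manydiscs}. If $D$ meets $S$, then either it is the smallest disc containing some two points of $S$, or its boundary is the circle of convergence of one of the two series $F_\pm^{1/N}$ of Lemma \ref{annulus}, centred at a point of $S\cap D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) All points of $S$ are wild, and by Lemma \ref{regular} all other points are regular. By Lemma \ref{annulus}, the cover splits over no annulus separating $S$. The proof of Theorem \ref{main}(2b) now applies.

(2) Suppose $D$ misses $S$. The reduction of the wild part must be nontrivial, so $D=D(z)$ for every $z\in D$. The disc $D$ corresponds to a component of the quotient by $G$ of the stable marked model over $\O_L$. This quotient is semistable. So $D$ has a centre in the maximal unramified extension of $L$, and its radius lies in $|L^\times|$. Hence $\rho(z)\le p^{-1/e}$ for all $z\in D$. By \eqref{GOS} we have $n_0\ge2$, and the claim follows from Lemma \ref{regular} and Proposition \ref{count}.

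Suppose $D$ meets $S$. If three classes meet $S$, then $D$ is the smallest disc containing two of its points. Otherwise we may take $D=\{|x|\le1\}$, with $0\in S$ and with $S$ contained in the classes of $0$ and $\infty$.

The wild part then reduces to a nontrivial Artin--Schreier--Witt class on $\mathbb G_m$. Separating positive and negative powers, we write this class as the sum of $[T_+(x)]$ and $[T_-(1/x)]$. Here $T_\pm$ are finite products of series $E_r(\tilde\alpha h^j)$.

The cover defined by $f/(T_+(x)T_-(1/x))$ has trivial reduction, so it splits over $|x|=1$. By the unique factorization of units there, the series $F_\pm^{1/N}/T_\pm$ converge on the closed unit disc. At least one of the classes $[T_\pm]$ is nonzero, and the corresponding $F_\pm^{1/N}$ has radius of convergence exactly $1$.
\end{proof}

\section{Open Questions and Concluding Remarks}\label{open}

Theorem \ref{main} and Proposition \ref{explicit} settle the case of ${}_2\PP_1$ at every prime not above $\ell$. We leave two questions open.

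First, the degree $d$ in Theorem \ref{many}(2) depends on the field. For $k=4$, Proposition \ref{uniform} removes this dependence. We do not know whether, for $k\ge5$, there is a monodromy polynomial whose degree is bounded in terms of $k$ and $p$ alone.

Second, the functions ${}_{n+1}\PP_n$ with $n\ge2$ come from varieties of higher dimension, and our proofs do not apply to them. We expect their traces at wild primes to be sums of the same kind, attached to clusters of critical points of the Euler integrand.

\end{document}
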